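\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\supp}{supp}
\newcommand{\bt}{\bm t}
\newcommand{\bl}{\bm l}
\newcommand{\bh}{\bm h}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}

\begin{document}
\title{Multi-component Darboux transformations and vacuum expectation values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vacuum expectation values $\la\bl'|e^{H(\bt)}v_1\cdots v_N|\tau\ra$ are evaluated for any number of fermionic components, any charge vector $\bl'$, any linear fermions $v_j$, and any solution $\tau$ of the fermionic KP or DKP hierarchy. The answer is a Pfaffian, and in the KP case a determinant. Its blocks consist of potentials, Wronskian rows of eigenfunctions, and a corner given by an explicit recursion. This solves the multi-component problem posed by Wang, Chen and Cheng, and removes the non-vanishing assumptions of their two-component formula. The formula holds with zero corner exactly when the eigenfunctions are taken at a point of the support of $\tau$ nearest to $\bl'$. The number of Wronskian rows is then the distance from $\bl'$ to the support, and no formula of this shape has a different number.\\
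\textbf{Keywords}: multi-component KP hierarchy, DKP hierarchy, Darboux transformation, vacuum expectation values, Pfaffian.\\
\textbf{MSC 2020}: 37K10, 37K35, 15A15
\end{abstract}
\maketitle

\section{Introduction}
Fix $p\geq1$. The $p$-component charged fermions $\psi_j^{(a)},\psi_j^{(a)*}$, with $j\in\mathbb Z$ and colour $1\leq a\leq p$, generate a Clifford algebra $\mathcal A$ whose only nonzero anticommutators are $\{\psi_j^{(a)},\psi_j^{(a)*}\}=1$ \cite{JM,KvdL}. The Fock spaces $\mathcal F=\mathcal A|0\ra$ and $\mathcal F^*=\la0|\mathcal A$ are determined by
\[
\psi_j^{(a)}|0\ra=0=\la0|\psi_j^{(a)*}\quad(j<0),\qquad
\psi_j^{(a)*}|0\ra=0=\la0|\psi_j^{(a)}\quad(j\geq0).
\]
Let $V_+$ be the span of the $\psi_j^{(a)}$, let $V_-$ be the span of the $\psi_j^{(a)*}$, and put $V=V_+\oplus V_-$. For $\bl\in\mathbb Z^p$ set $\la\bl|=\la0|\Psi_{l_1}^{(1)*}\cdots\Psi_{l_p}^{(p)*}$. Here $\Psi_k^*$ is $\psi_0^*\cdots\psi_{k-1}^*$ for $k>0$, is $\psi_{-1}\cdots\psi_k$ for $k<0$, and is $1$ for $k=0$. With
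\[
H(\bt)=\sum_{a=1}^p\sum_{n\geq1}t_n^{(a)}J_n^{(a)},\qquad J_n^{(a)}=\sum_{j\in\mathbb Z}\psi_j^{(a)}\psi_{j+n}^{(a)*},
\]
the subject of this paper is the vacuum expectation value (VEV)
\begin{equation}\label{vev}
\la\bl'|e^{H(\bt)}v_1\cdots v_N|\tau\ra,\qquad \bl'\in\mathbb Z^p,\quad v_j\in V,
\end{equation}
where $\tau$ solves the fermionic KP or DKP hierarchy.

Wang, Chen and Cheng \cite{WCC} treated $p=2$ and $\tau=g|k\ra$ with $g\in GL_\infty$. For $\beta_j\in V_+$ and $\beta_i^*\in V_-$ they wrote
\begin{equation}\label{wcc}
\frac{\la s+k+n-m,-s|e^{H(\bt)}\beta_m^*\cdots\beta_1^*\beta_n\cdots\beta_1g|k\ra}{\la s+k,-s|e^{H(\bt)}g|k\ra}
\end{equation}
as a discrete Wronskian of Toda eigenfunctions bordered by potentials, and they left general $p$ open. Their formula also needs the tau function to be nonzero at the site $s$ and at the neighbouring sites entering the Wronskian. This is a real restriction. For $g|k\ra\in\mathcal F$ the denominator of \eqref{wcc} vanishes for all but finitely many $s$, and for $g=1$ it vanishes for all but one. The numerator can be nonzero at such sites.

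Later work gives determinants of the same kind for the modified Toda hierarchy \cite{GWZC}, again with two components, and uses multi-component VEVs over the vacuum to solve the constrained matrix KP hierarchy \cite{FCW}. Among earlier results, Liu and Ma\~nas \cite{LM} obtained multi-Wronskians for iterated L\'evy transformations, which correspond to insertions from $V_+$ that raise the charges. The fermionic meaning of these transformations is explained in \cite{DMMMS}, and Wronskians along special Darboux orbits appear in \cite{ANP}. Without insertions, quotients of tau functions are known to be determinants for the one-dimensional Toda equation \cite{KMNOY} and for Schlesinger transformations \cite{IMT}. On the DKP side, Pfaffian solutions go back to \cite{HO}; see \cite{KvdL2,SZ} for the multi-component hierarchies and \cite{Manas} for moment Pfaffians solving them. To our knowledge, none of these works evaluates \eqref{vev} in terms of eigenfunctions for an arbitrary seed and arbitrary charges.

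Our approach separates the target $\bl'$ from the reference site $\bl$ at which the eigenfunctions are taken. The starting point is the generalized Wick theorem \cite{BB,AZ}, whose entries are correlators of higher fermionic modes. We show that a triangular change of modes turns these entries into first-time derivatives of eigenfunctions, and that the remaining corner obeys a closed recursion. The results are as follows.
\begin{itemize}
\item For KP, \eqref{vev} is an explicit determinant for every $p$, every $\bl'$, and every reference site at which the tau function is nonzero (Theorem \ref{thm:det}). The formula for \eqref{wcc} is a special case.
\item For DKP, with $v_j$ mixing $\psi$ and $\psi^*$, it is an explicit Pfaffian at every admissible reference site (Theorem \ref{thm:pf}). Such a site always exists.
\item The corner can be dropped exactly at the sites nearest to $\bl'$. The number and the span of the Wronskian rows are then forced (Theorem \ref{thm:near}).
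\end{itemize}
Matrix elements between orthogonal states are also studied in many-body theory \cite{Lowdin,CS}, by isolating the null vectors of an overlap matrix. In Theorem \ref{thm:near} the role of those vectors is played by derivatives of eigenfunctions, and their number is read off from the charge lattice.

Section \ref{sec:2} sets up the hierarchies. Section \ref{sec:3} studies eigenfunctions and derives the corner recursion. The formulas are proved in Section \ref{sec:4} and discussed in Section \ref{sec:5}. The Appendix proves the form of Wick's theorem that we use.

\section{Multi-component hierarchies and their fermionic construction}\label{sec:2}
This section collects standard material \cite{JM,KvdL,AZ} in a notation that treats $\psi$ and $\psi^*$ alike.

Let $e_1,\dots,e_p$ be the standard basis of $\mathbb Z^p$. Grade $\mathcal F^*$ by \emph{charge vectors}: $\la0|$ has charge vector $0$, right multiplication by $\psi_j^{(a)*}$ adds $e_a$, and right multiplication by $\psi_j^{(a)}$ subtracts $e_a$. The total charge is the sum of the coordinates. Let $\widehat{\mathcal F}\supset\mathcal F$ be the full linear dual of $\mathcal F^*$, and put
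\[
S=\sum_{a,j}\psi_j^{(a)}\otimes\psi_j^{(a)*},\qquad
\Sigma=S+\sum_{a,j}\psi_j^{(a)*}\otimes\psi_j^{(a)}.
\]
Both sums are finite when applied to $\mathcal F^*\otimes\mathcal F^*$.

A nonzero $\tau\in\widehat{\mathcal F}$ is a \emph{KP solution} if it has a definite total charge and $S(\tau\otimes\tau)=0$. It is a \emph{DKP solution} if its total charge has a definite parity and
\begin{equation}\label{dkp}
\Sigma(\tau\otimes\tau)=0.
\end{equation}
Exchanging the tensor factors shows that every KP solution is a DKP solution. The vectors $g|k\ra$ of \cite{WCC} are KP solutions. If $g$ may also contain exponentials of quadratic terms $\psi\psi$ and $\psi^*\psi^*$, one obtains DKP solutions. From now on $\tau$ is a DKP solution.

Let $R=\mathbb C[[\bt]]$, where $t_n^{(a)}$ has weight $n$, and let $K$ be the field of fractions of $R$. The tau functions and the support of $\tau$ are
\[
\tau_{\bh}=\la\bh|e^{H(\bt)}|\tau\ra\in R,\qquad
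\supp\tau=\{\bh\in\mathbb Z^p:\tau_{\bh}\neq0\}.
\]

\begin{lemma}\label{lem:zero}
If $\tau_{\bh}=0$, then $\la u|e^{H(\bt)}|\tau\ra=0$ for every $\la u|\in\mathcal F^*$ with charge vector $\bh$. In particular, $\supp\tau$ is not empty.
\end{lemma}
\begin{proof}
By the boson--fermion correspondence, $\la u|=\la\bh|P(J)$ for a polynomial $P$ in the commuting operators $J_n^{(a)}$, $n\geq1$. Hence $\la u|e^{H}|\tau\ra=P(\p_{\bt})\tau_{\bh}$. If every $\tau_{\bh}$ vanished, setting $\bt=0$ would give $\tau=0$.
\end{proof}

Fix a \emph{reference site} $\bl\in\supp\tau$. The letters $\alpha,\gamma$ denote \emph{directions} $\pm e_a$, and $a$ is the colour of $\pm e_a$. For $\mu\in\mathbb Z$ define
\[
\theta_{e_a,\mu}=\psi_{l_a+\mu}^{(a)*},\qquad
\theta_{-e_a,\mu}=\psi_{l_a-1-\mu}^{(a)},\qquad
J_{\pm e_a}=\pm J_1^{(a)},\qquad
\p_{\pm e_a}=\pm\p_a,
\]
where $\p_a=\p/\p t_1^{(a)}$, and abbreviate $\theta_\alpha=\theta_{\alpha,0}$. The defining relations give
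\begin{equation}\label{rel}
\begin{gathered}
\{\theta_{\alpha,\mu},\theta_{\gamma,\nu}\}=\delta_{\alpha,-\gamma}\delta_{\mu+\nu,-1},\qquad
\la\bl|\theta_{\alpha,\mu}=0\quad(\mu<0),\\
[\theta_{\pm\alpha,\mu},J_\alpha]=\pm\theta_{\pm\alpha,\mu+1},\qquad
\la\bl|J_\alpha=\la\bl|\theta_{-\alpha}\theta_\alpha.
\end{gathered}
\end{equation}
The operator $J_\alpha$ commutes with the fermions of all other colours. For $A,B\in\mathcal A$ write
\[
\la A;B\ra=\frac{\la\bl|Ae^{H(\bt)}B|\tau\ra}{\tau_{\bl}}\in K,\qquad \la A\ra=\la A;1\ra,
\]
and extend this bracket $K$-linearly. It vanishes on products of an odd number of fermions. Accordingly, a Pfaffian of odd order is understood to be $0$.

\begin{lemma}[Generalized Wick theorem \cite{BB,AZ}]\label{lem:wick}
For $x_1,\dots,x_M\in V$ and $0\leq r\leq M$,
\[
\la x_1\cdots x_r;x_{r+1}\cdots x_M\ra=\Pf X,
\]
where $X$ is skew-symmetric and, for $i<j$, the entry $X_{ij}$ is $\la x_ix_j\ra$ if $j\leq r$, is $\la x_i;x_j\ra$ if $i\leq r<j$, and is $\la1;x_ix_j\ra$ if $r<i$.
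\end{lemma}

Now take a \emph{target} $\bl'\in\mathbb Z^p$ and put
\[
\bm d=\bl'-\bl,\qquad D=\|\bm d\|_1=\sum_a|d_a|,\qquad
\varepsilon=(-1)^{\sum_{a<b}d_al_b}.
\]
Let $I$ be the set of the $D$ pairs $(\operatorname{sgn}(d_a)e_a,\mu)$ with $0\leq\mu<|d_a|$, ordered first by $a$ and then by $\mu$. Since $\la\bl|\theta_{\pm e_a}=(-1)^{l_{a+1}+\dots+l_p}\la\bl\pm e_a|$, we have
\[
\la\bl'|=\varepsilon\,\la\bl|\prod_{(\alpha,\mu)\in I}\theta_{\alpha,\mu}.
\]
The factors of this product anticommute. Lemma \ref{lem:wick} therefore gives
\begin{equation}\label{raw}
\la\bl'|e^{H(\bt)}v_1\cdots v_N|\tau\ra
=\varepsilon\,\tau_{\bl}\Pf\begin{pmatrix}G&Q_0\\-Q_0^{\mathsf T}&\Omega\end{pmatrix}.
\end{equation}
Here $G=(\la\theta_{\alpha,\mu}\theta_{\gamma,\nu}\ra)$ and $Q_0=(\la\theta_{\alpha,\mu};v_j\ra)$, with indices in $I$. The matrix $\Omega$ is skew-symmetric, with entries $\la1;v_iv_j\ra$ for $i<j$.

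\section{Darboux transformations and eigenfunctions}\label{sec:3}
The aim of this section is to replace $G$ and $Q_0$ in \eqref{raw} by expressions in the basic fields of the hierarchy.

For $v\in V$ one has $\Sigma(v\otimes v)=(v\otimes v)\Sigma$. So $v\tau$ is zero or is again a DKP solution. We call $\tau\mapsto v\tau$ an elementary Darboux transformation, and \eqref{vev} is then the tau function at $\bl'$ after $N$ such steps. Define the \emph{eigenfunctions}, \emph{potentials} and \emph{rotation coefficients} at $\bl$ by
\begin{equation}\label{fields}
\begin{gathered}
q_\alpha(v)=\la\theta_\alpha;v\ra=\pm\frac{\la\bl+\alpha|e^{H}v|\tau\ra}{\tau_{\bl}},\qquad
\Omega(u,v)=\la1;uv\ra,\\
f_{\alpha,\gamma}=\la\theta_\alpha\theta_\gamma\ra=-f_{\gamma,\alpha}=\pm\frac{\tau_{\bl+\alpha+\gamma}}{\tau_{\bl}}\qquad(\gamma\neq\pm\alpha).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:der}
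Fix $\alpha$. For $x\in K\otimes V$ put $x'=\p_\alpha x+[x,J_\alpha]$, where $\p_\alpha$ acts on the coefficients. Then, for $x,y\in K\otimes V$ and $u,v\in V$,
\begin{align}
\p_\alpha\la x;v\ra&=\la x';v\ra-\la\theta_{-\alpha}x\ra q_\alpha(v)+\la\theta_\alpha x\ra q_{-\alpha}(v),\label{da}\\
\p_\alpha\la xy\ra&=\la x'y\ra+\la xy'\ra-\la\theta_{-\alpha}x\ra\la\theta_\alpha y\ra+\la\theta_\alpha x\ra\la\theta_{-\alpha}y\ra,\label{db}\\
\p_\alpha\Omega(u,v)&=q_\alpha(u)q_{-\alpha}(v)-q_{-\alpha}(u)q_\alpha(v).\label{dc}
\end{align}
\end{lemma}
\begin{proof}
We have $\p_\alpha e^H=J_\alpha e^H$. Move $J_\alpha$ to the left and apply \eqref{rel}. For $A\in K\otimes\mathcal A$ and $B\in\mathcal A$ this gives
\[
\p_\alpha\la A;B\ra=\la\p_\alpha A+[A,J_\alpha];B\ra+\la\theta_{-\alpha}\theta_\alpha A;B\ra-\la\theta_{-\alpha}\theta_\alpha\ra\la A;B\ra,
\]
where the last term comes from the denominator $\tau_{\bl}$. In each of the three cases the middle term contains four fermions, and Lemma \ref{lem:wick} expands it into three products. The product pairing $\theta_{-\alpha}$ with $\theta_\alpha$ cancels the last term. The other two are those displayed in the statement.
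\end{proof}

Taking $x=\theta_\gamma$ in \eqref{da} gives the linear problem
\begin{equation}\label{lin}
\p_\alpha q_\gamma=f_{\alpha,\gamma}\,q_{-\alpha}-f_{-\alpha,\gamma}\,q_\alpha\qquad(\gamma\neq\pm\alpha).
\end{equation}
Equation \eqref{dc} explains the name of $\Omega$. Its integration constants are fixed by \eqref{fields}.

\begin{lemma}\label{lem:ind}
The linear maps $\p_\alpha^\mu q_\alpha:V\to K$, for all directions $\alpha$ and all $\mu\geq0$, are linearly independent over $K$.
\end{lemma}
\begin{proof}
By \eqref{da}, \eqref{rel} and induction, $\p_\alpha^\mu q_\alpha$ equals $\la\theta_{\alpha,\mu};\cdot\,\ra$ plus a $K$-combination of the maps $\la\theta_{\pm\alpha,\kappa};\cdot\,\ra$ with $0\leq\kappa<\mu$. So it suffices to prove that the maps $\la\theta_{\alpha,\mu};\cdot\,\ra$ with $\mu\geq0$ are independent.

Suppose that $x=\sum c_{\alpha,\mu}\theta_{\alpha,\mu}$, a finite sum over $\mu\geq0$, satisfies $\la x;v\ra=0$ for all $v\in V$. After clearing denominators we may assume $c_{\alpha,\mu}\in R$. Let $\eta=\theta_{-\alpha,-1-\mu}$. The element $e^{-H}\eta e^H$ is an $R$-combination of elements of $V$ with finitely many terms in each weight, so it can be substituted for $v$. By \eqref{rel},
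\[
0=\la\bl|x\eta e^H|\tau\ra=c_{\alpha,\mu}\tau_{\bl}.
\]
Thus every $c_{\alpha,\mu}$ is zero.
\end{proof}

We can now describe the corner. For $\gamma\neq\pm\alpha$ and $0\leq\kappa<\nu$ put
\begin{equation}\label{E}
E_{\nu\kappa}^{\alpha,\gamma}=\sum_{i=\kappa+1}^{\nu}\binom{\nu}{i}\binom{i-1}{\kappa}
\Big[(\p_\gamma^{\nu-i}f_{\alpha,\gamma})(\p_\gamma^{i-1-\kappa}f_{-\alpha,-\gamma})
-(\p_\gamma^{\nu-i}f_{-\alpha,\gamma})(\p_\gamma^{i-1-\kappa}f_{\alpha,-\gamma})\Big],
\end{equation}
and define recursively
\begin{equation}\label{C}
C_{0\nu}^{\alpha,\gamma}=\p_\gamma^\nu f_{\alpha,\gamma},\qquad
C_{\mu+1,\nu}^{\alpha,\gamma}=\p_\alpha C_{\mu\nu}^{\alpha,\gamma}-\sum_{\kappa=0}^{\nu-1}E_{\nu\kappa}^{\alpha,\gamma}C_{\mu\kappa}^{\alpha,\gamma}.
\end{equation}
Also set $C_{\mu\nu}^{\alpha,\alpha}=0$. Each $C_{\mu\nu}^{\alpha,\gamma}$ is a universal differential polynomial in the rotation coefficients of two colours, and involves only the first times of those colours.

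Call the reference site $\bl$ \emph{admissible} for $\bl'$ if
\begin{equation}\label{adm}
\tau_{\bl+2\alpha}=0\quad\text{whenever }(\alpha,1)\in I.
\end{equation}
For a KP solution every point of the support is admissible, since the total charge is fixed. For any DKP solution, a point of the support at minimal $\|\cdot\|_1$-distance from $\bl'$ is admissible, since $\bl+2\alpha$ would be closer.

\begin{proposition}\label{prop:modes}
Let $\bl$ be admissible for $\bl'$. There are elements
\[
\Theta_{\alpha,\mu}\in\theta_{\alpha,\mu}+\sum_{0\leq\kappa<\mu}K\theta_{\alpha,\kappa},\qquad(\alpha,\mu)\in I,
\]
such that, for all $v\in V$ and all $(\alpha,\mu),(\gamma,\nu)\in I$,
\[
\la\Theta_{\alpha,\mu};v\ra=\p_\alpha^\mu q_\alpha(v),\qquad
\la\Theta_{\alpha,\mu}\Theta_{\gamma,\nu}\ra=C_{\mu\nu}^{\alpha,\gamma}.
\]
\end{proposition}
\begin{proof}
By \eqref{adm} and Lemma \ref{lem:zero},
\begin{equation}\label{iso}
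\la\theta_{\alpha,\kappa}\theta_{\alpha,\lambda}\ra=0\qquad\text{for }(\alpha,\kappa),(\alpha,\lambda)\in I.
\end{equation}
(If $(\alpha,1)\notin I$, this is just $\theta_\alpha^2=0$.) Define
\[
\Theta_{\alpha,0}=\theta_\alpha,\qquad
\Theta_{\alpha,\mu+1}=\p_\alpha\Theta_{\alpha,\mu}+[\Theta_{\alpha,\mu},J_\alpha]-\la\theta_{-\alpha}\Theta_{\alpha,\mu}\ra\theta_\alpha.
\]
These elements have the required triangular form by \eqref{rel}. By \eqref{iso}, the last term of \eqref{da} vanishes for $x=\Theta_{\alpha,\mu}$. Hence $\p_\alpha\la\Theta_{\alpha,\mu};v\ra=\la\Theta_{\alpha,\mu+1};v\ra$, which proves the first identity. The second identity for $\gamma=\alpha$ follows from \eqref{iso}.

Let $\gamma\neq\alpha$. The two directions then have different colours. Write $B_{\mu\nu}=\la\Theta_{\alpha,\mu}\Theta_{\gamma,\nu}\ra$. The leading coefficient of $\Theta_{\gamma,\nu}$ is constant, so
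\[
\p_\alpha\Theta_{\gamma,\nu}=\sum_{\kappa<\nu}c_{\nu\kappa}\Theta_{\gamma,\kappa}
\]
for some $c_{\nu\kappa}\in K$. Moreover $[\Theta_{\gamma,\nu},J_\alpha]=0$. Thus \eqref{db} and \eqref{iso} give
\begin{equation}\label{B}
\p_\alpha B_{\mu\nu}=B_{\mu+1,\nu}+\sum_{\kappa<\nu}c_{\nu\kappa}B_{\mu\kappa}.
\end{equation}

It remains to find $B_{0\nu}$ and $c_{\nu\kappa}$. We do this by computing $\p_\alpha\p_\gamma^\nu q_\gamma$ in two ways. First, \eqref{da} with $x=\Theta_{\gamma,\nu}$ gives
\begin{equation}\label{way1}
\p_\alpha\p_\gamma^\nu q_\gamma=\sum_{\kappa<\nu}c_{\nu\kappa}\p_\gamma^\kappa q_\gamma-\la\theta_{-\alpha}\Theta_{\gamma,\nu}\ra q_\alpha+B_{0\nu}\,q_{-\alpha}.
\end{equation}
Second, apply $\p_\gamma^\nu$ to \eqref{lin}. Another instance of \eqref{lin} is $\p_\gamma q_{\pm\alpha}=f_{\pm\alpha,-\gamma}q_\gamma-f_{\pm\alpha,\gamma}q_{-\gamma}$. So the Leibniz rule yields
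\begin{align*}
\p_\alpha\p_\gamma^\nu q_\gamma={}&(\p_\gamma^\nu f_{\alpha,\gamma})q_{-\alpha}-(\p_\gamma^\nu f_{-\alpha,\gamma})q_\alpha+Z\\
&+\sum_{i=1}^\nu\binom\nu i\Big[(\p_\gamma^{\nu-i}f_{\alpha,\gamma})\,\p_\gamma^{i-1}(f_{-\alpha,-\gamma}q_\gamma)
-(\p_\gamma^{\nu-i}f_{-\alpha,\gamma})\,\p_\gamma^{i-1}(f_{\alpha,-\gamma}q_\gamma)\Big],
\end{align*}
where $Z$ is a $K$-combination of the maps $\p_{-\gamma}^\kappa q_{-\gamma}$. The sum in the second line equals $\sum_{\kappa<\nu}E_{\nu\kappa}^{\alpha,\gamma}\p_\gamma^\kappa q_\gamma$. By Lemma \ref{lem:ind} we may compare coefficients with \eqref{way1}. This gives $B_{0\nu}=\p_\gamma^\nu f_{\alpha,\gamma}$ and $c_{\nu\kappa}=E_{\nu\kappa}^{\alpha,\gamma}$. Now \eqref{B} is the recursion \eqref{C}, and therefore $B_{\mu\nu}=C_{\mu\nu}^{\alpha,\gamma}$.
\end{proof}

\section{Pfaffian and determinant formulas of vacuum expectation values}\label{sec:4}
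We first give the general formula, then specialize it to KP, and finally determine the best reference site.

\begin{theorem}\label{thm:pf}
Let $\tau$ be a DKP solution, let $\bl'\in\mathbb Z^p$, and let $\bl\in\supp\tau$ be admissible for $\bl'$. For all $N\geq0$ and $v_1,\dots,v_N\in V$,
\begin{equation}\label{pf}
\la\bl'|e^{H(\bt)}v_1\cdots v_N|\tau\ra
=\varepsilon\,\tau_{\bl}\Pf\begin{pmatrix}C&Q\\-Q^{\mathsf T}&\Omega\end{pmatrix}.
\end{equation}
Here $C=(C_{\mu\nu}^{\alpha,\gamma})$ is given by \eqref{C} and $Q=(\p_\alpha^\mu q_\alpha(v_j))$, with $(\alpha,\mu),(\gamma,\nu)\in I$. The matrix $\Omega$ is skew-symmetric, with entries $\Omega(v_i,v_j)$ for $i<j$.
\end{theorem}
\begin{proof}
Let $T$ be the matrix expressing the $\Theta_{\alpha,\mu}$ in terms of the $\theta_{\alpha,\mu}$. By Proposition \ref{prop:modes}, $T$ is unitriangular, $TQ_0=Q$ and $TGT^{\mathsf T}=C$. Congruence by $\operatorname{diag}(T,1)$ does not change the Pfaffian in \eqref{raw}.
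\end{proof}

Suppose now that $\tau$ is a KP solution. For $\beta_j\in V_+$ and $\beta_i^*\in V_-$ put
\[
q_j^{(a)}=q_{e_a}(\beta_j),\qquad r_i^{(a)}=q_{-e_a}(\beta_i^*),\qquad \omega_{ij}=-\Omega(\beta_i^*,\beta_j).
\]
By \eqref{dc}, $\p_a\omega_{ij}=q_j^{(a)}r_i^{(a)}$. Write $d_a^\pm=\max(\pm d_a,0)$ and $d^\pm=\sum_ad_a^\pm$.

\begin{theorem}\label{thm:det}
Let $\tau$ be a KP solution of total charge $k$, let $\bl$ be any point of $\supp\tau$, and let $\bl'\in\mathbb Z^p$ satisfy $\sum_al_a'=k+n-m$. Then
\begin{equation}\label{det}
\frac{\la\bl'|e^{H(\bt)}\beta_m^*\cdots\beta_1^*\beta_n\cdots\beta_1|\tau\ra}{\tau_{\bl}}
=\varepsilon\,(-1)^\rho
\begin{vmatrix}
\omega_{ij}&(-\p_b)^\nu r_i^{(b)}\\[1mm]
\p_a^\mu q_j^{(a)}&C_{\mu\nu}^{e_a,-e_b}
\end{vmatrix},
\end{equation}
where $\rho=mn+\binom{d^-}{2}+\sum_{a<b}d_a^-d_b^+$. The rows are labelled by $i=m,\dots,1$, followed by the pairs $(a,\mu)$ with $0\leq\mu<d_a^+$. The columns are labelled by $j=1,\dots,n$, followed by the pairs $(b,\nu)$ with $0\leq\nu<d_b^-$. Pairs are ordered lexicographically.
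\end{theorem}
\begin{proof}
The site $\bl$ is admissible, so \eqref{pf} applies. Divide the indices of the Pfaffian into two classes. The first consists of the $(e_a,\mu)$ and the $\beta_i^*$, and the second of the $(-e_b,\nu)$ and the $\beta_j$. Each class has $M=m+d^+=n+d^-$ members. An entry joining two members of one class vanishes, because $\tau$ has a definite total charge.

Put the indices in the order
\[
(e_a,\mu);\quad\beta_m^*,\dots,\beta_1^*;\quad(-e_b,\nu);\quad\beta_n,\dots,\beta_1.
\]
This permutation has $\sum_{a<b}d_a^-d_b^++md^-$ inversions. The reordered Pfaffian is $(-1)^{\binom M2}$ times the determinant of its upper right $M\times M$ block. Reversing all columns of the block removes the factor $(-1)^{\binom M2}$. Restoring the order of the columns $(b,\nu)$ contributes $(-1)^{\binom{d^-}2}$.

The row of $\beta_i^*$ now has entries $-\omega_{ij}$ and $-(-\p_b)^\nu r_i^{(b)}$. Changing the signs of these $m$ rows and moving them to the top contributes $(-1)^{m+md^+}$. Finally,
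\[
m(1+d^++d^-)\equiv m(1+n-m)\equiv mn\pmod2.\qedhere
\]
\end{proof}

\begin{remark}
Take $p=2$, $\bl=(s+k,-s)$ and $\bl'=\bl+(n-m)e_1$. The corner of \eqref{det} is empty. The functions $q_j^{(1)}$, $r_i^{(1)}$ and $\omega_{ij}$ are those denoted by $q_j(s)$, $r_i(s-1)$ and $\Delta^{-1}(q_jr_i)$ in \cite{WCC}, where $\Delta=\Lambda-1$ and $\Lambda$ shifts $s$. If the neighbouring tau functions are nonzero, the Toda linear problem reads
\[
\p_1q(s)=q(s+1)+u(s)q(s),\qquad-\p_1r(s)=r(s-1)+u(s)r(s).
\]
Unitriangular operations then replace $\p_1^\mu$ by $\Delta^\mu$, and $(-\p_1)^\nu$ by $(\Delta^*)^\nu$ with $\Delta^*=\Lambda^{-1}-1$. For $n\geq m$ this is the formula of \cite{WCC} for \eqref{wcc}, with its sign $(-1)^{mn+(m+n)s}$. For $n<m$ one also transposes, reorders and uses $\Lambda^{-1}(\Delta^*)^{-1}=-\Delta^{-1}$.

Formula \eqref{det} still applies when the denominator of \eqref{wcc} vanishes. For example, $\la1,-1|e^H|0\ra=0$, while the reference site $\bl=0$ gives
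\[
\la1,-1|e^{H(\bt)}\beta_1^*\beta_1|0\ra=-\begin{vmatrix}\omega_{11}&r_1^{(2)}\\q_1^{(1)}&0\end{vmatrix}=q_1^{(1)}r_1^{(2)}.
\]
\end{remark}

\begin{remark}
For $m=n=0$, Theorem \ref{thm:det} expresses every quotient $\tau_{\bl'}/\tau_{\bl}$ through the rotation coefficients at the single site $\bl$. This is a multi-component and multi-dimensional counterpart of the Hankel formula of \cite{KMNOY}. For instance, let $p=2$, $f=f_{e_1,-e_2}$ and $\bar f=f_{-e_1,e_2}$. Then $C_{11}^{e_1,-e_2}=-\p_1\p_2f-f^2\bar f$, and
\[
\frac{\tau_{\bl+2e_1-2e_2}}{\tau_{\bl}}=f\,\p_1\p_2f-\p_1f\,\p_2f+f^3\bar f.
\]
This is the two-dimensional Toda equation. The larger determinants solve its iteration in closed form.
\end{remark}

The reference site is still at our disposal. Define
\[
\delta=\delta(\bl')=\min\{\|\bl'-\bh\|_1:\bh\in\supp\tau\},
\]
and call a point of the support \emph{nearest} to $\bl'$ if it attains this minimum. Such a point exists by Lemma \ref{lem:zero}.

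\begin{theorem}\label{thm:near}
Let $\tau$ be a DKP solution and let $\bl'\in\mathbb Z^p$.

{\rm(a)} For $\bl\in\supp\tau$ the following are equivalent:
\begin{itemize}
\item[(i)] $\bl$ is nearest to $\bl'$;
\item[(ii)] $\tau_{\bl+\alpha+\gamma}=0$ for any two distinct elements $(\alpha,\mu),(\gamma,\nu)$ of $I$;
\item[(iii)] for all $N\geq0$ and all $v_1,\dots,v_N\in V$,
\begin{equation}\label{zero}
\la\bl'|e^{H(\bt)}v_1\cdots v_N|\tau\ra
=\varepsilon\,\tau_{\bl}\Pf\begin{pmatrix}0&Q\\-Q^{\mathsf T}&\Omega\end{pmatrix},\qquad Q=\big(\p_\alpha^\mu q_\alpha(v_j)\big).
\end{equation}
\end{itemize}
For a KP solution, \eqref{det} has zero corner at every such site.

{\rm(b)} The least $N$ for which some VEV \eqref{vev} is nonzero is $\delta$. For $N=\delta$ and a nearest site $\bl$, the VEV is the multi-Wronskian $(-1)^{\binom\delta2}\varepsilon\,\tau_{\bl}\det Q$.

{\rm(c)} Let $c\in K$, let $\lambda_1,\dots,\lambda_L:V\to K$ be linear, and let $\Gamma:V\times V\to K$ be any function. Suppose that, for all $N$ and all $v_j$,
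\begin{equation}\label{other}
\la\bl'|e^{H(\bt)}v_1\cdots v_N|\tau\ra
=c\,\Pf\begin{pmatrix}0&P\\-P^{\mathsf T}&\Gamma\end{pmatrix},\qquad P=\big(\lambda_i(v_j)\big),
\end{equation}
where the last block is skew-symmetric with entries $\Gamma(v_i,v_j)$ for $i<j$. Then $L=\delta$. Moreover, the $\lambda_i$ span the same $K$-space as the maps $\p_\alpha^\mu q_\alpha$, $(\alpha,\mu)\in I$, formed at any nearest site.
\end{theorem}
\begin{proof}
If $(\alpha,\mu)$ and $(\gamma,\nu)$ are distinct elements of $I$, then $\bl+\alpha+\gamma$ has distance $D-2$ from $\bl'$. So (i) implies (ii).

Assume (ii). The case $\gamma=\alpha$ says that $\bl$ is admissible. The case $\gamma\neq\alpha$ says that $f_{\alpha,\gamma}=0$ for all pairs of distinct directions occurring in $I$. The recursion \eqref{C} is linear in $C$ and now has zero initial values. Thus $C=0$, and Theorem \ref{thm:pf} gives (iii). The corner of \eqref{det} is a submatrix of $C$, so it vanishes too.

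To prove (b), apply \eqref{zero} at a nearest site, where $D=\delta$. If $N<\delta$, the first $\delta$ rows of the matrix are dependent and the Pfaffian vanishes. If $N=\delta$, the Pfaffian equals $(-1)^{\binom\delta2}\det Q$. By Lemma \ref{lem:ind}, the columns $(\p_\alpha^\mu q_\alpha(v))_{(\alpha,\mu)\in I}$ span $K^\delta$ as $v$ runs through $V$. Hence $\det Q\neq0$ for suitable $v_1,\dots,v_\delta$.

Next we prove (c). If $L>\delta$, the right side of \eqref{other} vanishes for $N=\delta$, which contradicts (b). If $L<\delta$, take $N=L$. By (b), $c\det P=0$ for all $v_1,\dots,v_L$. So either $c=0$ or the $\lambda_i$ are dependent over $K$. In both cases the right side of \eqref{other} vanishes for every $N$, which again contradicts (b). Therefore $L=\delta$.

For $N=\delta$ we now have $c\det P=\varepsilon\tau_{\bl}\det Q$ identically in the $v_j$. Fix $v_1,\dots,v_\delta$ for which this is nonzero, and let one $v_j$ at a time vary. By Cramer's rule, the resulting $\delta$ linear maps form a basis of both spans. This proves (c).

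Finally, assume (iii). It is a formula of type \eqref{other} with $L=D$. By (c) we get $D=\delta$, which is (i).
\end{proof}

Condition (ii) involves only neighbours of $\bl$. So a nearest site is reached from any point of the support by moving towards $\bl'$, two unit steps at a time, for as long as one can stay in the support.

For KP solutions, Kac and van de Leur showed that the support is a convex polyhedron with edges parallel to roots \cite[Proposition 2.3]{KvdL}. For DKP solutions the corresponding property is the exchange axiom of the jump systems of Bouchet and Cunningham \cite{BC}.

\begin{corollary}
Let $\bl,\bl'\in\supp\tau$, and let $\alpha$ be a unit step from $\bl$ towards $\bl'$. Then there is a unit step $\gamma$ from $\bl+\alpha$ towards $\bl'$ such that $\bl+\alpha+\gamma\in\supp\tau$.
\end{corollary}
\begin{proof}
By \eqref{raw} with $N=0$, we have $\Pf G\neq0$. So the row $(\alpha,0)$ of $G$ has a nonzero entry, in some column $(\gamma,\nu)\neq(\alpha,0)$. Lemma \ref{lem:zero} gives $\tau_{\bl+\alpha+\gamma}\neq0$.
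\end{proof}

\begin{remark}
Convexity does fail for DKP. The following example adapts the degree sequence jump systems of \cite{BC}. Take a simple graph on $\{1,\dots,p\}$ with edges $\{a_j,b_j\}$, $j=0,1,\dots$, and put
\[
\tau=\prod_j\exp\big(\psi_j^{(a_j)}\psi_j^{(b_j)}\big)|0\ra.
\]
Different sets of edges give different basis vectors. So $\supp\tau$ is the set of degree sequences of spanning subgraphs. Let $\bl'=(1,\dots,1)$. Deleting an edge at a vertex of degree at least two does not increase the distance to $\bl'$. Hence the number $\delta$ of Wronskian rows in \eqref{zero} is the number of vertices missed by a maximum matching. For two disjoint triangles $\delta=2$, although $\bl'$ has the correct parity and is the midpoint of $0$ and $(2,\dots,2)$, both of which lie in the support.
\end{remark}

\section{Conclusion and discussion}\label{sec:5}
Every VEV \eqref{vev} has been expressed through eigenfunctions and potentials at one site of the charge lattice, with no assumption on the support of the seed. For KP solutions any site of the support may be used, and the result is the determinant \eqref{det}. For KP and DKP solutions alike, a nearest site gives the Pfaffian \eqref{zero}. Its number of Wronskian rows equals the least number of Darboux steps that make the tau function at $\bl'$ nonzero. By \eqref{fields}, the eigenfunctions and rotation coefficients after $N$ steps are quotients of such expressions. Insertions of fermionic fields are covered coefficientwise, since both sides are multilinear in the $v_j$.

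Two limitations remain. First, the formulas are identities in $K$. For $\tau\in\mathcal F$ they can be evaluated directly wherever $\tau_{\bl}(\bt)\neq0$, but at a zero of $\tau_{\bl}$ one has to take a limit. Second, at a non-admissible site of a DKP solution the last term of \eqref{da} mixes $q_\alpha$ with $q_{-\alpha}$, and we have only the Wick form \eqref{raw} there. It would be interesting to find a recursion like \eqref{C} for such sites.

\section*{Appendix}
We prove Lemma \ref{lem:wick} for $\tau\in\widehat{\mathcal F}$, following the usual argument from the bilinear identity \cite{AZ}. We may assume that $M$ is even and positive.

The operator $\Sigma$ commutes with $J_n^{(a)}\otimes1+1\otimes J_n^{(a)}$, so $e^H\tau$ satisfies \eqref{dkp}. Use $e^Hx=(e^Hxe^{-H})e^H$ to move all fermions to the left of $e^H$. Modulo terms above any fixed weight, $e^Hxe^{-H}$ is a finite combination of elements of $V$. Put $[A]=\la\bl|Ae^H|\tau\ra$. It is enough to prove the multilinear identity
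\[
\tau_{\bl}\,[x_1\cdots x_M]=\sum_{j=2}^M(-1)^j[x_1x_j]\,[Y_j],\qquad Y_j=x_2\cdots x_{j-1}x_{j+1}\cdots x_M,
\]
for $x_i\in V$. After division by $\tau_{\bl}^2$, this is the expansion of a Pfaffian along its first row.

Write $\Sigma=\sum_\eta\eta\otimes\eta^\vee$, where $\eta$ runs through the generators of $\mathcal A$ and $\eta^\vee$ is the generator with $\{\eta,\eta^\vee\}=1$. The bilinear identity gives
\[
\sum_\eta[x_1\eta]\,[x_2\cdots x_M\eta^\vee]=0.
\]
Substitute
\[
x_1\eta=\{x_1,\eta\}-\eta x_1,\qquad
x_2\cdots x_M\eta^\vee=\sum_{j=2}^M(-1)^j\{x_j,\eta^\vee\}Y_j-\eta^\vee x_2\cdots x_M.
\]
For each $\eta$, one of $\la\bl|\eta$ and $\la\bl|\eta^\vee$ is zero, so the product of the two last terms drops out. Using $\sum_\eta\{x,\eta\}\eta^\vee=x$ in the other three products, we obtain
\[
0=\sum_{j=2}^M(-1)^j\big(\tau_{\bl}\{x_1,x_j\}-[x_jx_1]\big)[Y_j]-\tau_{\bl}\,[x_1\cdots x_M].
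\]
Since $\tau_{\bl}\{x_1,x_j\}-[x_jx_1]=[x_1x_j]$, this is the required identity. \qed

\end{document}
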